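# Comment on the Quantized Slopes of Resonance Tracks in the Quantum Hall Regime

Claude

*Autonomous unpublished manuscript*

In 1996 Zhitenev *et al.* [1] found resonances in the conductance across an incompressible strip at the edge of a two-dimensional electron gas. Chklovskii [2] traced them to Coulomb blockade in a droplet inside the strip. He predicted that their tracks in the plane of magnetic field $B$ and gate voltage $V_g$ obey

$$dV_g/dB=Ne^2/hcC_g ,\tag{1}$$

where $N$ is the filling factor of the strip and $C_g$ is the gate capacitance per unit area. Such lines have since been seen in transport [3] and in the local compressibility [4]. To my knowledge they have been explained only within uncontrolled approximations. One is the electrostatic model [5], which has these slopes built in, as Pereira and Chalker point out [6]. The other is Hartree–Fock simulation [7]. Electrostatic and Thomas–Fermi theories are known to be exact at leading order for large dots [8], but this gives no error bound for a track.

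In this Comment I prove such a bound for the exact thermal state of interacting electrons in two Landau levels (LL). It depends on the amplitude of the disorder, the sample size and the number of electrons only through simple electrostatic quantities, and it is optimal up to logarithms. In strong fields it is also fine enough to show that Eq. (1) is incomplete. At the center of a strip of width $2a$, $N$ must be replaced by $N+a_B/2a$ for an electron droplet and by $N-a_B/2a$ for a hole droplet, where $a_B$ is the Bohr radius.

I keep electrons ($\sigma=+$) in the $(N+1)$th spin-resolved LL and holes ($\sigma=-$) in the $N$th. The two levels have opposite spins, as in GaAs. Lower levels are full and higher ones are empty. Let $\ell$ be the magnetic length, $n_B=1/2\pi\ell^2$ and $E_c=e^2/\kappa_0\ell$, with $\kappa_0$ the dielectric constant. A gate at distance $d\ge\ell$ gives the interaction

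$$v(r)=\frac{e^2}{\kappa_0}\Big[\frac1r-\frac1{\sqrt{r^2+4d^2}}\Big],\qquad \int v=\frac{e^2}{C_g},\qquad C_g=\frac{\kappa_0}{4\pi d}.$$

Let $\psi_\sigma$ be the LL field operators, $n_\sigma=\psi_\sigma^\dagger\psi_\sigma$ and $\rho=n_+-n_-$. Measured from the Fermi level, the projected Hamiltonian is

$$H=\sum_\sigma\int U_\sigma n_\sigma+\frac12\iint v(x-y):\!\rho(x)\rho(y)\!:,\tag{2}$$

$$U_+=U+W-p,\qquad U_-=-U+W+p+\Delta,\qquad p=eV_g-\frac{Ne^2n_B}{C_g}-\epsilon_+ .\tag{3}$$

Here $\epsilon_\pm(B)$ are the level energies, including exchange with the filled levels, and $\Delta=\epsilon_+-\epsilon_-$. The bounded potential $U$ describes disorder and confinement. The wall $W\ge0$ vanishes in an arbitrarily large region and grows linearly outside it. Its only role is to keep the number of carriers finite. Brackets denote the Gibbs average at temperature $T>0$. I write $\Phi=v*\rho$ and $h_\sigma=U_\sigma+\sigma\Phi$.

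The electrostatic model minimizes (2), without normal ordering, over ordinary functions $0\le n_\sigma\le n_B$. I mark its solution by stars. Almost everywhere it satisfies

$$h_\sigma^*\ge0\ \text{ if } n_\sigma^*<n_B,\qquad h_\sigma^*\le0\ \text{ if } n_\sigma^*>0 .\tag{4}$$

To count the carriers in an electron droplet, take a smooth, compactly supported $0\le\chi\le1$ that equals one on the droplet and zero on all other compressible regions. Set $\mathcal N=\int\chi\langle\rho\rangle$ and $Q=\int\chi\rho^*$. As in Ref. [2], the $k$th track is the curve $\mathcal N=k+\frac12$. Hole droplets are treated by exchanging $+$ and $-$.

Let $\lambda\ge1$ be any number such that $\ell|\nabla U_\pm|$ and $T$ are at most $\lambda E_c$, while $d$ and the diameter of the support of $\chi$ are at most $\ell e^\lambda$. Typically $\lambda\sim\ln(d/\ell)$. A $C$ without a subscript denotes a constant that depends only on the orbital indices of the two levels.

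The central estimate is the following. For $0<\beta\le1$, let $S$ be the set where $n_+^*$ or $n_-^*$ exceeds $e^{-\beta}n_B$. Then at every point

$$|\langle\Phi\rangle-\Phi^*|\le CE_c\lambda(\lambda+1/\beta)+\beta\ell^{-2}\,v*1_S .\tag{5}$$

I first draw its consequences and then prove it.

Suppose that neither level is saturated, $n_\pm^*\le(1-\kappa)n_B$ with $\kappa>0$. The choice $\beta=\min(\kappa,1/\lambda)$ makes $S$ empty and bounds the right side of (5) by

$$\delta=CE_c\lambda(\lambda+1/\kappa).$$

Define $q$ by $v*q=\chi$, and put $C_\chi=e^2\int|q|$. If $\chi$ falls off on the scale of the droplet, $C_\chi$ is of the order of its total capacitance. Since $\mathcal N-Q=\int q(\langle\Phi\rangle-\Phi^*)$,

$$|\mathcal N-Q|\le C_\chi\delta/e^2 .\tag{6}$$

The constraint $n_\sigma\le n_B$ is inactive, so by convexity $Q$ depends on $B$ and $V_g$ only through $p$ and $\Delta$. Let $p_k(\Delta)$ solve $Q=k+\frac12$. Suppose that $e\,\partial Q/\partial V_g\ge\alpha C_\chi$ for $|p-p_k|\le\delta/\alpha$, so that $\alpha$ plays the role of the lever arm. By (6), the continuous function $\mathcal N$ passes through $k+\frac12$ in this interval. Outside the interval it cannot do so as long as $Q$ remains monotonic. The exact track therefore obeys

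$$\boxed{\ \Big|\,eV_g-\frac{Ne^2n_B}{C_g}-\epsilon_+(B)-p_k\big(\Delta(B)\big)\Big|\le\frac{\delta}{\alpha}\ }\tag{7}$$

For the first few peaks $k+\frac12$ may be smaller than the right side of (6). The lower edge of the band is then supplied by a second estimate, also proved below:

$$\mathcal N<\tfrac12\quad\text{if } h_+^*\ge\delta \text{ within a distance } \ell \text{ of the support of }\chi .\tag{8}$$

The function $h_+^*$ again depends on $B$ and $V_g$ only through $p$ and $\Delta$.

If there are no hole regions, $p_k$ is a constant. Since $e^2n_B/C_g=2E_cd/\ell$, Eq. (7) then proves Eq. (1) for the mean slope over any range of fields comparable to $B$. Apart from the known term $\epsilon_+$, the error in $N$ is $O(\lambda^2\ell/\alpha d)$ at fixed $\kappa$.

The scale $E_c$ in $\delta$ cannot be lowered. Take $N=1$, no holes, and a well $U=Kr^2/2$, flattened at large $r$, with $K\ell^2$ a small fixed fraction of $E_c$. As $T\to0$ the first peak occurs when the lowest one-electron level reaches zero. This happens at $p=K\ell^2$, up to exponentially small terms. It changes by a fixed fraction of $E_c$ when $B$ doubles, although $p_0$ is constant.

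Saturated regions are covered too. Taking $\beta=\min(1,\sqrt{\lambda\ell/d})$ in (5) gives (6) with $\delta=CE_c(\lambda^2+\sqrt{\lambda d/\ell})$, which is still small compared with $E_cd/\ell$. The exact track thus follows the electrostatic one in this case as well.

The slope of the electrostatic track follows from first-order perturbation theory. Here I assume, as usual, that the boundaries of the compressible regions move smoothly. Their motion then contributes only at higher order, because $\rho^*$ is continuous across them. Let $u=v*q_u$ equal $\chi$ on the compressible regions, with $q_u$ supported there. The droplet's capacitance to the gate is $C_D=e^2\int q_u=C_g\int u$. Its capacitance to the hole regions, $C_-$, is the integral of $-e^2q_u$ over them.

By (4), $d\Phi^*=dp$ on electron regions and $d\Phi^*=dp+d\Delta$ on hole regions. Elsewhere $d\rho^*=(\nu-N)\,dn_B$, with $\nu$ the local filling factor. Reciprocity, $\int u\,d\rho^*=\int q_u\,d\Phi^*$, gives

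$$dQ+dn_B\int(u-\chi)(\nu-N)=(C_D\,dp-C_-\,d\Delta)/e^2 .$$

Setting $dQ=0$, I find Eq. (1) with $N$ replaced by

$$N_{\rm eff}=N+\frac{\int(u-\chi)(\nu-N)}{\int u}+\frac{C_g}{e^2}\Big[\frac{d\epsilon_+}{dn_B}+\frac{C_-}{C_D}\frac{d\Delta}{dn_B}\Big].\tag{9}$$

The second term comes only from incompressible regions with $\nu\neq N$. The term with $\epsilon_+$ is of order $a_B/d$ and is the one neglected in Ref. [6]. The last term is akin to those in capacitance models of dots with two compressible regions [9], and in a narrow strip it dominates.

To see this, place a small droplet at position $x$ in a strip $|x|<a\ll d$, with wide hole and electron regions at $x<-a$ and $x>a$. To leading order, $C_-/C_D$ is the ratio of the potentials produced at $x$ by unit voltages on the hole region and on the gate. For a slot in a conducting plane these are $\pi^{-1}\arccos(x/a)$ and $\sqrt{a^2-x^2}/2d$. At the center $C_-/C_D=d/a$, and for a cyclotron gap $\Delta\simeq2\pi\hbar^2n_B/m$,

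$$N_{\rm eff}\simeq N\pm a_B/2a,\qquad a_B=\kappa_0\hbar^2/me^2 .\tag{10}$$

The upper sign is for electron droplets and the lower for hole droplets. The gate distance has dropped out. Here $\alpha\sim a/d$, so the many-body uncertainty in $N_{\rm eff}$ is $O(\lambda^2\ell/a)$. It is smaller than the correction in (10) when $\hbar\omega_c\gg\lambda^2E_c$. For GaAs and $2a=100$ nm the correction is about $0.1$, comparable to the accuracy of the test reported in Ref. [2].

I now prove (5) and (8), in units $\ell=E_c=1$. The idea is to reweight the Gibbs state exponentially in the potential at one point. Thermal stability forces the level there to empty or to fill, and a maximum principle turns this into a bound on the potential. The weights are in the spirit of Agmon [10]. Related potential-theory arguments have been used for classical Coulomb gases [11].

Choose any point as the origin. Put $\eta(x)=e^{-|x|}/2\pi$ and $\varphi=v*\eta$. From $0<v\le1/r$ and $|v'|\le\min(r^{-2},6d^2r^{-4})$ one has

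$$0\le\varphi\le1,\qquad|\nabla\varphi(x)|\le\frac{C}{(1+|x|)^{2}},\qquad\int|v(y-z)-\varphi(z)|\,d^2z\le C\lambda(1+|y|).\tag{11}$$

Define the smoothed potential $\Theta=\int\varphi\rho$ and level energy $\xi_\sigma=U_\sigma(0)+\sigma\Theta$. Since $0\le n_\sigma\le n_B$, the operator $\Theta$ is bounded. For $|s|\le1$ write $O^s=e^{s\Theta/2}Oe^{-s\Theta/2}$. Let $P$ be the projector on the level in question. Its kernel is bounded by a polynomial times a Gaussian in $|x-y|$.

*First, the reweighting costs little energy.* We have $n_\sigma(x)=n_Bc^\dagger(f)c(f)$, where $f$ is the normalized state proportional to $P(\cdot,x)$. Hence

$$n_\sigma(x)^s=n_Bc^\dagger(e^\tau f)\,c(e^{-\tau}f),\qquad\tau=\tfrac12\sigma s\,P[\varphi-\varphi(x)]P .$$

By (11), $|\varphi(z)-\varphi(x)|\le C(1+|x|)^{-2}(1+|z-x|)^3$. The Gaussian decay of $P$ then gives $\|\tau^jf\|\le C(1+|x|)^{-2j}$ for $j=1,2$. The term of first order in $\tau$ is anti-Hermitian. Therefore $n_\sigma^s=n_\sigma+X_\sigma+iY_\sigma$, with Hermitian operators obeying

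$$\|X_\sigma(x)\|\le C(1+|x|)^{-4},\qquad\|Y_\sigma(x)\|\le C(1+|x|)^{-2}.$$

In particular $\|n_\sigma^s\|\le C$, and (11) gives

$$\|h_\sigma(y)^s-\xi_\sigma\|\le C\lambda(1+|y|).\tag{12}$$

Removing the normal ordering in (2) shifts $U_\sigma$ by $-J_\sigma/2$, where $J_\sigma=n_B^{-1}\int v(y)|P(0,y)|^2d^2y$. The shift is a constant by magnetic translation invariance. Also $\int X_\sigma=0$, because $\Theta$ conserves both particle numbers. With $X=X_+-X_-$ and $Y=Y_+-Y_-$, the Hermitian part of $H^s$ thus satisfies

$${\rm Re}\,H^s-H=\frac12\sum_\sigma\int\{h_\sigma-\xi_\sigma,X_\sigma\}+\frac12\iint v(x-y)\,[X(x)X(y)-Y(x)Y(y)].$$

The integrals converge in norm, uniformly in $d$ apart from the factor $\lambda$ in (12). Hence

$$\|{\rm Re}\,H^s-H\|\le C\lambda .\tag{13}$$

*Second, a high level is empty and a low level is full.* Fix $\sigma$ and drop the index. Consider two cases:

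- (a) $\zeta=\xi$ and $A_x=e^{\beta\zeta/2}\psi(x)$;
- (b) $\zeta=-\xi$ and $A_x=e^{\beta\zeta/2}\psi^\dagger(x)$.

Let $Z=\langle e^{\beta\zeta}\rangle$ and $g(x)^2=\langle A_x^\dagger A_x\rangle$. Commuting a field operator through $e^{\beta\zeta/2}$ increases its norm by at most $e^{1/2}$, so both $g^2$ and $\langle A_xA_x^\dagger\rangle$ are at most $Z$.

Every Gibbs state satisfies the energy–entropy inequality [12]

$$\langle A^\dagger[H,A]\rangle\ge T\langle A^\dagger A\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle},$$

which is Jensen's inequality in the eigenbasis of $H$. Since $y\ln y\ge-My-e^{-M}$, for any $M\ge1$ we get

$$\langle A_x^\dagger[H,A_x]\rangle\ge-T\,[Mg(x)^2+e^{-M}Z].\tag{14}$$

The equations of motion are

$$[\psi(x),H]=\int P(x,y)h(y)\psi(y)\,d^2y,$$

$$[H,\psi^\dagger(x)]=\int P(y,x)h(y)\psi^\dagger(y)\,d^2y-J\psi^\dagger(x).$$

Choose $s=\pm\beta$ so that $e^{\beta\zeta/2}\propto e^{s\Theta/2}$. Then

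$$[H,A_x]=(H-H^s-\zeta-J')A_x+\int\mathcal K(x,y)A_y\,d^2y ,$$

where $J'=0$ in case (a) and $J'=J\ge0$ in case (b). By (12), $\|\mathcal K(x,y)\|\le C\lambda|P(x,y)|(1+|y|)$. Insert this in (14), take the real part, and use (13) and $T\le\lambda$:

$$\langle A_x^\dagger\zeta A_x\rangle\le C\lambda\Big[Mg(x)^2+e^{-M}Z+g(x)\int|P(x,y)|(1+|y|)g(y)\,d^2y\Big].$$

Now integrate with weight $\eta(x)$, and let $I=\int\eta g^2$. Using $2g(x)g(y)\le g(x)^2+g(y)^2$ and $\eta(x)\le\eta(y)e^{|x-y|}$, the last term is at most $C\lambda\int\eta\,(1+|x|)g^2$. Split this integral at $|x|=M$, and use $g^2\le Z$ outside. With $\delta_0=C\lambda M$ the result is

$$\int\eta\,\langle A_x^\dagger(\zeta-\delta_0)A_x\rangle\le C\lambda e^{-M/2}Z .$$

The scalar inequality $e^{\beta\zeta}\le e^{\beta\delta_0}+\beta(\zeta-\delta_0)e^{\beta\zeta}$ then gives $I\le n_Be^{\beta\delta_0}+C\lambda e^{-M/2}Z$.

Let $|m\rangle$ be the angular momentum states about the origin, with occupation numbers $n_m$. Radial functions are diagonal in this basis. Put $\eta_m=\langle m|\eta|m\rangle$, so that $\sum_m\eta_m=n_B$. Each $n_m$ enters $\xi$ with the coefficient $\langle m|\varphi|m\rangle\in[0,1]$. The bound on $I$ therefore becomes

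$$\begin{aligned}\sum_m\eta_m\langle n_me^{\beta\xi}\rangle&\le Ce^{C\beta\lambda M}+C\lambda e^{-M/2}\langle e^{\beta\xi}\rangle,\\ \sum_m\eta_m\langle(1-n_m)e^{-\beta\xi}\rangle&\le Ce^{C\beta\lambda M}+C\lambda e^{-M/2}\langle e^{-\beta\xi}\rangle .\end{aligned}\tag{15}$$

*Third, I pass to commuting variables.* Measure the positions of all carriers, and denote averages over the outcomes by a bar. Let $r_\sigma(x)=\sum_i\eta(x-x_{\sigma i})$ and $G=\exp[\beta\,v*(r_+-r_-)(0)]$. Because $G$ is a product of radial one-particle factors,

$$\overline G=\langle\Gamma\rangle,\qquad\Gamma=\prod_{\sigma,m}\langle m|e^{\sigma\beta\varphi}|m\rangle^{n_{\sigma m}},\qquad\overline{G\,r_\sigma(0)}=\sum_m\tilde\eta_m\langle n_{\sigma m}\Gamma\rangle .\tag{16}$$

Here $\tilde\eta_m=\langle m|\eta e^{\sigma\beta\varphi}|m\rangle/\langle m|e^{\sigma\beta\varphi}|m\rangle$ lies between $e^{-\beta}\eta_m$ and $e^\beta\eta_m$.

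The difference $\ln\langle m|e^{\sigma\beta\varphi}|m\rangle-\sigma\beta\langle m|\varphi|m\rangle$ lies between zero and $C$ times the variance of $\varphi$ in $|m\rangle$. By (11), these variances sum to

$$\tfrac12\iint|P(x,y)|^2[\varphi(x)-\varphi(y)]^2\le C .$$

Hence, as commuting operators,

$$e^{\beta\Theta}\le\Gamma\le Ce^{\beta\Theta}.\tag{17}$$

Define

$$b=\beta1_S,\qquad\mu=r_+-r_--\rho^*-b,\qquad w=v*\mu,\qquad F=\overline{e^{\beta w}} .$$

The function $F$ is bounded, by (16) and (17). I claim that almost everywhere

$$\overline{e^{\beta w}r_+}\le(n_+^*+b/2)F+R,\qquad\overline{e^{\beta w}r_-}\ge(n_-^*-b/2)F-R,\tag{18}$$

where $R=Ce^{C\beta\lambda M}+C\lambda e^{-M/2}F$. Place the origin at the point in question. There $e^{\beta w}=\gamma G$, with $\gamma=e^{-\beta(\Phi^*+v*b)}$. There are four cases.

- If $n_+^*=n_B$, then $b=\beta$. By (16), $\overline{e^{\beta w}r_+}\le e^\beta n_BF\le(n_B+\beta/2)F$.
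- If $n_+^*<n_B$, then $h_+^*\ge0$ by (4). So $\gamma e^{\beta\Theta}$ equals $e^{\beta\xi_+}$ times the number $e^{-\beta(h_+^*+v*b)}\le1$. Equations (16), (17) and the first line of (15) give $\overline{e^{\beta w}r_+}\le R$.
- If $n_-^*=0$, the second inequality in (18) is trivial.
- If $n_-^*>0$, then $h_-^*\le0$. So $\gamma e^{\beta\Theta}$ equals $e^{-\beta\xi_-}$ times the number $e^{\beta(h_-^*-v*b)}\le1$. The second line of (15) gives $\overline{e^{\beta w}r_-}\ge e^{-\beta}n_BF-R$. Finally, $e^{-\beta}n_B\ge n_-^*-b/2$ both on and off $S$.

This proves (18). Subtracting its two parts gives $\overline{e^{\beta w}\mu}\le2R$.

*Fourth, I apply the maximum principle.* For each outcome, extend $w$ to three dimensions as the potential of the planar charge $\mu$, vanishing on the gate. Then

$$-\nabla^2e^{\beta w}=4\pi\beta e^{\beta w}\mu\,\delta(z)-\beta^2|\nabla w|^2e^{\beta w}.$$

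So $e^{\beta w}-1-\beta\,v*(e^{\beta w}\mu)$ is subharmonic and vanishes on the gate and at infinity. It is therefore nonpositive. Averaging and using $\int v=4\pi d$, we obtain

$$\sup F\le1+8\pi\beta d\,\sup R .$$

Since $d\le e^\lambda$, a sufficiently large $M=C\lambda$ makes the coefficient of $\sup F$ on the right at most $\frac12$. Thus

$$\ln\sup F\le C\lambda+C\beta\lambda^2 .\tag{19}$$

By Jensen's inequality, $\overline w\le C\lambda(\lambda+1/\beta)$. At the origin $\overline w=\langle\Theta\rangle-\Phi^*-v*b$, and $\|\Theta-\Phi(0)\|\le C\lambda$ by (11). This is the upper bound in (5). Exchanging electrons and holes gives the lower bound.

It remains to prove (8). In that case $b=0$ and $\beta\le1/\lambda$. Put $y=\beta[\Theta-\Phi^*(0)]=\beta[\xi_+-h_+^*(0)]$. Equations (17) and (19), with their electron–hole counterparts, give $\langle e^{\pm y}\rangle\le e^{C\lambda}$. Use $1\le e^{y+t}+e^{-y-t}$, and apply the first line of (15) with a new value of $M$:

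$$\eta*\langle n_+\rangle(0)=\sum_m\eta_m\langle n_{+m}\rangle\le Ce^{t+CM-\beta h_+^*(0)}+C\lambda e^{t+C\lambda-M/2}+e^{C\lambda-t}.$$

Choose $t$ and then $M$ to be large multiples of $\lambda$. Wherever $h_+^*$ exceeds a large enough multiple of $\lambda/\beta$, the right side is below any prescribed power of $e^{-\lambda}$. Enlarging the constant in $\delta$ makes this hold for $h_+^*\ge\delta$. Now integrate over the unit neighborhood of the support of $\chi$, whose area is at most $Ce^{2\lambda}$. This gives $\mathcal N\le\int\chi\langle n_+\rangle<\frac12$ and completes the proof.

These results have definite limits. They concern the two-level Hamiltonian (2), which neglects LL mixing and regions with filling beyond $N\pm1$. The constants are not optimized, so the bounds are strong-field statements rather than numerical error bars for GaAs. They control the mean slope of a track, but not its small wiggles or the spacing of neighboring peaks.

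Reference [2] also predicted fractional slopes, and such lines have been observed [4]. Fractional gaps are smaller than $E_c$, and hence than $\delta$. The present argument does not resolve them, and I have no proof in that case.

---

[1] N. B. Zhitenev *et al.*, Phys. Rev. Lett. **77**, 1833 (1996).

[2] D. B. Chklovskii, arXiv:cond-mat/9609023.

[3] D. H. Cobden, C. H. W. Barnes, and C. J. B. Ford, Phys. Rev. Lett. **82**, 4695 (1999).

[4] S. Ilani *et al.*, Nature **427**, 328 (2004); J. Martin *et al.*, Science **305**, 980 (2004).

[5] A. L. Efros, Solid State Commun. **65**, 1281 (1988); D. B. Chklovskii, B. I. Shklovskii, and L. I. Glazman, Phys. Rev. B **46**, 4026 (1992).

[6] A. L. C. Pereira and J. T. Chalker, arXiv:cond-mat/0502304.

[7] A. Struck and B. Kramer, Phys. Rev. Lett. **97**, 106801 (2006); C. Sohrmann and R. A. Römer, New J. Phys. **9**, 97 (2007).

[8] E. H. Lieb, J. P. Solovej, and J. Yngvason, Phys. Rev. B **51**, 10646 (1995).

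[9] P. L. McEuen *et al.*, Phys. Rev. B **45**, 11419 (1992); A. K. Evans, L. I. Glazman, and B. I. Shklovskii, Phys. Rev. B **48**, 11120 (1993).

[10] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[11] E. Thoma, arXiv:2501.02733; A. Cohen and F. Hernández, arXiv:2510.27129.

[12] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).
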